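\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{cite}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{exam}[theo]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}^1}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{An elementary proof of Naishul's theorem\\ for fibred holomorphic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
By following the winding of two orbits around each other, we obtain a short and
self-contained proof of Ponce's theorem on the topological invariance of the
fibred rotation number.
\end{abstract}

\section{Introduction}
Poincar\'e's rotation number of a circle homeomorphism is defined by counting the
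turns made by an orbit, and so it visibly survives a continuous, orientation
preserving change of coordinates. At an indifferent fixed point in the plane the
rotation number is instead read from the derivative. A homeomorphism may twist
without bound near the fixed point, and it is no longer clear that this number
survives. For holomorphic germs, as for area preserving ones, it does.
\begin{theo}[Naishul \cite{NAIS82}]\label{naishul}
Let $f$ and $g$ be holomorphic germs fixing $0\in\C$, with $|f'(0)|=|g'(0)|=1$.
If they are conjugate by an orientation preserving local homeomorphism fixing
$0$, then $f'(0)=g'(0)$.
\end{theo}
Gambaudo and P\'ecou \cite{GAPE95} derive this kind of invariance, for fixed
points and for invariant tori of codimension two, from the {\it linking
property}: every neighborhood contains arbitrarily long orbit segments whose two
ends keep a definite distance from the fixed point or the torus. At such ends the
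twist of the conjugacy is bounded, so it does not affect the mean speed of
rotation. Parabolic germs do not have this property. They are covered by the
prime ends arguments of Gambaudo, Le Calvez and P\'ecou \cite{GAPELE96} and of
P\'erez-Marco \cite{PERE97}. Le Roux \cite{LERO08} avoids prime ends by
classifying all the planar germs for which the linking property fails.

Ponce \cite{PONC09} extended Theorem \ref{naishul} to indifferent invariant
curves of holomorphic maps fibred over an irrational rotation. His proof, the
only one known to us, approximates the rotation by rational ones. It uses
P\'erez-Marco's invariant continua and their fibred version \cite{PONC07}, a
rotation number for the action on the prime ends of finitely many fibres,
P\'erez-Marco's computation of that number, and a uniqueness statement for the
limit of these numbers.

The proof given here needs none of these tools. Instead of measuring how one
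orbit winds around the curve, we measure how {\it two} orbits wind around each
other. It is then enough that the two orbits be apart at the first and at the
last moment, and either of them may be as close to the curve as it likes. A short
argument, whose only analytic input is Cauchy's estimate, shows that every
indifferent curve has such pairs of orbits. The theorem follows by a telescoping
sum.

The telescoping sum is the argument of \cite{GAPE95}, applied to pairs. The
winding of pairs of orbits is a classical tool, used by Fathi and by Gambaudo and
Ghys \cite{GAGH97} to describe the Calabi invariant and, in \cite{GAGH97}, to
prove its topological invariance. The choice between past and future and the
trapping induction in Section \ref{sec:pairs} are two-point versions of arguments
of Le Roux \cite[\S 3.1]{LERO08}. What we have not found in earlier work is
Proposition \ref{pairs} and its application to Naishul's theorem.

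\section{Fibred holomorphic maps}\label{sec:def}
Write $\T=\R/\Z$, $D_r=\{z\in\C:|z|\leq r\}$ and $V_r=\T\times D_r$. Let $\D$ be
an open disc centered at $0$, whose radius plays no role, and let $\alpha\in\T$
be irrational. Following \cite{PONC09}, we call a continuous map
\[
F:\T\times\D\longrightarrow\T\times\C,\qquad
F(\theta,z)=\big(\theta+\alpha,f_\theta(z)\big),
\]
a {\it fibred holomorphic map} if every $f_\theta$ is univalent. We always assume
$f_\theta(0)=0$, so that the curve $\T\times\{0\}$ is invariant. By Cauchy's
formula, $f'_\theta(z)$ is continuous in $(\theta,z)$. Where the iterates are
defined, we write $F^n(\theta,z)=(\theta+n\alpha,f^n_\theta(z))$.

The curve is {\it indifferent} if $\int_{\T}\log|f_\theta'(0)|\,d\theta=0$. It has
{\it zero degree} if the loop $\theta\mapsto f'_\theta(0)$ has winding number zero
around the origin. When both conditions hold, a continuous branch of the argument
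gives the {\it fibred rotation number}
\[
\varrho_T(F)=\frac1{2\pi i}\int_{\T}\log f'_\theta(0)\,d\theta
=\frac1{2\pi}\int_{\T}\arg f'_\theta(0)\,d\theta\ \in\ \R/\Z .
\]
Being continuous and injective, $F$ is a homeomorphism onto an open neighborhood
of the curve. Near the curve, $F^{-1}$ is thus a fibred holomorphic map over the
rotation by $-\alpha$. Its fibre derivative at $(\theta,0)$ is
$1/f'_{\theta-\alpha}(0)$, so a curve which is indifferent for $F$ is also
indifferent for $F^{-1}$.

A {\it fibred conjugacy} from $F$ to $G$ is a continuous map
$H(\theta,z)=(\theta,h_\theta(z))$, defined on a tube around the curve, such that
each $h_\theta$ is an orientation preserving homeomorphism onto its image with
$h_\theta(0)=0$, and such that $H\circ F=G\circ H$ near the curve. We denote by
$\deg H$ the winding number around the origin of the loop
$\theta\mapsto h_\theta(z)$, which is the same for all small $z\neq0$. If $H$ is
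isotopic to the identity, then $\deg H=0$, because the isotopy deforms this loop
to a constant in $\C\setminus\{0\}$.\footnote{The conclusion holds even if the
isotopy is allowed to move the curve. View $\T\times\C$ as a standard open solid
torus in $\R^3$. Then $\deg H$ is, up to sign, the linking number of
$H(\T\times\{z\})$ and $H(\T\times\{0\})$, which an isotopy does not change.}
This is the only use we make of the isotopy in the following statement.

\begin{theo}[Ponce \cite{PONC09}]\label{main}
Let the zero section be an indifferent invariant curve of zero degree for each of
the fibred holomorphic maps $F$ and $G$. If there is a fibred conjugacy between
them which is isotopic to the identity, then $\varrho_T(F)=\varrho_T(G)$.
\end{theo}
In Section \ref{sec:pairs} we find long pairs of orbits which are apart at both
ends. In Section \ref{sec:rot} we compare the two rotation numbers along these
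pairs.

\section{A linking property for pairs of orbits}\label{sec:pairs}
We say that a point, or a set, {\it stays in $V_r$ up to time $n$} if its images
under $F^k$ lie in $V_r$ for $0\leq k\leq n$.

\begin{prop}\label{pairs}
Let the zero section be indifferent for $F$, and let $r>0$ be so small that $F$
and $F^{-1}$ are defined on a neighborhood of $V_r$. There exists $\eps>0$ such
that, for arbitrarily large $n$, some fibre contains two points $(\theta,z)$ and
$(\theta,w)$ which stay in $V_r$ up to time $n$ and satisfy
\[
|z-w|\geq\eps\qquad\textrm{and}\qquad|f^n_\theta(z)-f^n_\theta(w)|\geq\eps .
\]
\end{prop}
The linking property of \cite{GAPE95} asks for the same with $w=0$. The simplest
parabolic map shows what is gained by letting $w$ move.

\begin{exam}
Let $f_\theta(z)=z/(1+z)$, so that $1/f^n_\theta(z)=1/z+n$. If $|z|\geq\eps$ and
$|f^n_\theta(z)|\geq\eps$, then $n\leq2/\eps$, and the linking property fails.
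But the orbits of $z=r$ and $w=-r/(1+nr)$ stay in $[-r,r]$ up to time $n$, and are
at least $r$ apart at times $0$ and $n$. The first point is far from the origin
at the beginning, and the second one at the end.
\end{exam}

\noindent{\it Proof of Proposition \ref{pairs}. } Suppose the statement is false.
Then for every $\eps>0$ there is an integer $N(\eps)\geq1$ such that, whenever
$n\geq N(\eps)$ and $(\theta,z)$, $(\theta,w)$ stay in $V_r$ up to time $n$,
\begin{equation}\label{close}
|z-w|<\eps\qquad\textrm{or}\qquad|f^n_\theta(z)-f^n_\theta(w)|<\eps .
\end{equation}
Reading the orbit segments backwards, we see that $F^{-1}$ has the same property,
with the same $N(\eps)$. Fix $0<\eps_0\leq r/4$ such that $F$ and $F^{-1}$ both
map $V_{2\eps_0}$ into $V_r$, and put $N=N(\eps_0)$.

\medskip\noindent{\it Step 1: a point far from the curve stays for $N$ steps. }
The points which stay in $V_{r/2}$ up to time $2N$ form a nonempty compact set.
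Take one of them with $|z|$ maximal. For some $0\leq k\leq 2N$, its $k$-th iterate
$(\theta_0,x)$ satisfies $|x|=r/2$, since otherwise all nearby points would stay
as well. The point $(\theta_0,x)$ stays in $V_{r/2}$ up to time $N$ under $F$ if
$k\leq N$, and under $F^{-1}$ if $k>N$. Replacing $F$ by $F^{-1}$ if necessary, we
assume the former. By continuity, there are an open interval $I\ni\theta_0$ and
$0<\delta\leq r/4$ such that
\[
I\times E,\qquad\textrm{where } E=D_\delta\cup\{x\},
\]
stays in $V_r$ up to time $N$.

\medskip\noindent{\it Step 2: this point forces the disc $D_\delta$ to shrink. }
Let $0<\eps\leq\eps_0$ and $n\geq N(\eps)$, and suppose that $I\times E$ stays in
$V_r$ up to time $n$. Every point of $D_\delta$ is at distance at least
$r/4\geq\eps$ from $x$. By (\ref{close}), for $\theta\in I$ the whole set
$f^n_\theta(E)$ lies within $\eps$ of $f^n_\theta(x)$. This set contains $0$, and
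therefore
\begin{equation}\label{trap}
F^n(I\times E)\subset V_{2\eps}.
\end{equation}
For $\eps=\eps_0$, this implies that $I\times E$ stays in $V_r$ up to time $n+1$.
By induction from $n=N$, it stays in $V_r$ forever. Hence (\ref{trap}) holds for
all $\eps\leq\eps_0$ and all $n\geq N(\eps)$, and Cauchy's estimate on $D_\delta$
gives $|(f^n_\theta)'(0)|\leq2\eps/\delta$ for these $n$ and all $\theta\in I$.
That is, $(f^n_\theta)'(0)\to0$ uniformly on $I$.

\medskip\noindent{\it Step 3: the curve is not indifferent. }
By the chain rule
$(f^n_\theta)'(0)=(f^{n-j}_{\theta+j\alpha})'(0)\,(f^j_\theta)'(0)$, the
convergence to $0$ is also uniform on each interval $I-j\alpha$, $j\geq0$. Since
$\alpha$ is irrational, finitely many of these intervals cover $\T$. So for large
$n$ we have $|(f^n_\theta)'(0)|<1$ for every $\theta\in\T$. This contradicts
\[
\int_{\T}\log|(f^n_\theta)'(0)|\,d\theta
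=n\int_{\T}\log|f'_\theta(0)|\,d\theta=0\quad_{\blacksquare}
\]

\section{The rotation number along pairs of orbits}\label{sec:rot}
Let the zero section be indifferent and of zero degree for $F$ and $G$, and let
$H$ be a fibred conjugacy from $F$ to $G$ with $\deg H=0$. Fix $R>0$ such that
the three maps are defined on a neighborhood of $V_R$. Consider the spaces of
pairs
\[
P_r=\T\times D_r\times D_r,\qquad P_r^*=\{(\theta,z,w)\in P_r:z\neq w\}.
\]
Moving $(z,w)$ along a straight segment to $\big(r\frac{z-w}{|z-w|},0\big)$ keeps
$z-w$ nonzero and does not change its direction. Thus $P_r^*$ deformation retracts
onto the torus $\{|z|=r,\ w=0\}$. In particular it is connected.

We let $F$ act on pairs by
$F(\theta,z,w)=(\theta+\alpha,f_\theta(z),f_\theta(w))$, and we define
\[
Q_F:P_R^*\longrightarrow\C\setminus\{0\},\qquad
Q_F(\theta,z,w)=\frac{f_\theta(z)-f_\theta(w)}{z-w}.
\]
We do likewise for $G$ and $H$. Recall that a continuous map from $P_R$ or $P_R^*$
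to $\C\setminus\{0\}$ has a continuous argument as soon as its winding number
vanishes along loops which generate the fundamental group.

\begin{lema}\label{args}\noindent
\begin{itemize}
\item[i) ] $Q_F$ and $Q_G$ extend to continuous nonvanishing functions on $P_R$,
which have continuous arguments $a,b:P_R\to\R$. Modulo $2\pi$,
\[
\int_{\T}a(\theta,0,0)\,d\theta=2\pi\varrho_T(F),\qquad
\int_{\T}b(\theta,0,0)\,d\theta=2\pi\varrho_T(G).
\]
\item[ii) ] $Q_H$ has a continuous argument $u:P_R^*\to\R$.
\end{itemize}
\end{lema}
{\it Proof. } i) The formula $Q_F=\int_0^1f'_\theta\big(w+t(z-w)\big)\,dt$ extends
$Q_F$ continuously to the diagonal, with value $f'_\theta(z)\neq0$. The fundamental
group of $P_R$ is generated by the loop $\theta\mapsto(\theta,0,0)$, along which
$Q_F=f'_\theta(0)$ has winding number zero. So $a$ exists, and its integral is
given by the definition of $\varrho_T(F)$. The same applies to $G$.

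ii) On the torus $\{|z|=R,\ w=0\}$ we have $Q_H=h_\theta(z)/z$. Its winding number
in the $z$ direction is zero, because $h_\theta$ preserves orientation and fixes
$0$. Its winding number in the $\theta$ direction is
$\deg H=0\quad_{\blacksquare}$

\medskip
The function $u$ measures the twist of $H$. It may be unbounded near the diagonal,
but Proposition \ref{pairs} lets us evaluate it only at a definite distance from
the diagonal. The next statement contains Theorem \ref{main}.

\begin{prop}\label{equal}
If $\deg H=0$, then $\varrho_T(F)=\varrho_T(G)$.
\end{prop}
{\it Proof. } Take $0<r_0\leq R$ such that $F$ and $H$ map $V_{r_0}$ into $V_R$
and $H\circ F=G\circ H$ on $V_{r_0}$. The conjugacy relation gives
\[
(Q_H\circ F)\,Q_F=(Q_G\circ H)\,Q_H\qquad\textrm{on }P^*_{r_0}.
\]
As $P^*_{r_0}$ is connected, the arguments $u\circ F+a$ and $b\circ H+u$ of the two
sides differ by a constant in $2\pi\Z$, which we absorb into $b$. Then
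\begin{equation}\label{cob}
u\circ F-u=\varphi\quad\textrm{on }P^*_{r_0},\qquad
\textrm{where }\varphi=b\circ H-a .
\end{equation}
The function $\varphi$ is continuous on all of $P_{r_0}$. By Lemma \ref{args}, the
number $c=\int_{\T}\varphi(\theta,0,0)\,d\theta$ equals
$2\pi\big(\varrho_T(G)-\varrho_T(F)\big)$ modulo $2\pi$. We show that $c=0$.

Let $\eta>0$. Choose $0<r\leq r_0$ so small that Proposition \ref{pairs} applies
and that $|\varphi(\theta,z,w)-\varphi(\theta,0,0)|\leq\eta$ on $P_r$. Let $\eps$
be given by that proposition, and let $M$ be the maximum of $|u|$ on the compact
set
\[
K=\{(\theta,z,w)\in P_r:|z-w|\geq\eps\}.
\]
For arbitrarily large $n$ there is a pair $p_n=(\theta_n,z_n,w_n)\in K$ whose first
$n$ iterates lie in $P_r^*$ and for which $F^n(p_n)\in K$. Summing (\ref{cob})
along its orbit, we get
\[
\left|\frac1n\sum_{k=0}^{n-1}\varphi(\theta_n+k\alpha,0,0)\right|
\leq\eta+\frac{|u(F^n(p_n))-u(p_n)|}{n}\leq\eta+\frac{2M}{n}.
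\]
By Weyl's equidistribution theorem, the averages of a continuous function along
the orbits of an irrational rotation converge to its integral, uniformly in the
starting point (see \cite[Chapter 4]{KAHA95}). So the left hand side tends to
$|c|$. Hence $|c|\leq\eta$ for every $\eta>0$, and $c=0\quad_{\blacksquare}$

\begin{rema}
When the maps do not depend on $\theta$ we have $\deg H=0$. So Proposition
\ref{equal} also proves Theorem \ref{naishul}, with no distinction between
rational and irrational rotation numbers.
\end{rema}

\begin{rema}
For a fibred conjugacy of arbitrary degree $d$ one has
$\varrho_T(G)=\varrho_T(F)+d\alpha$. Indeed, let
$L(\theta,z)=(\theta,e^{-2\pi id\theta}z)$. Then $L\circ H$ has degree zero and
conjugates $F$ to $L\circ G\circ L^{-1}$, whose fibred rotation number is
$\varrho_T(G)-d\alpha$. For conjugacies which are holomorphic on the fibres, this
formula can be found in \cite[\S 2]{FLFA24}.
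\end{rema}

\begin{thebibliography}{10}

\bibitem{FLFA24}
Robert Florido and N\'uria Fagella.
\newblock On the parameter space of fibered hyperbolic polynomials.
\newblock arXiv:2412.14128, 2024.

\bibitem{GAGH97}
Jean-Marc Gambaudo and \'Etienne Ghys.
\newblock Enlacements asymptotiques.
\newblock {\em Topology}, 36(6):1355--1379, 1997.

\bibitem{GAPELE96}
Jean-Marc Gambaudo, Patrice Le~Calvez, and \'Elisabeth P\'ecou.
\newblock Une g\'en\'eralisation d'un th\'eor\`eme de Naishul.
\newblock {\em C. R. Acad. Sci. Paris S\'er. I Math.}, 323(4):397--402, 1996.

\bibitem{GAPE95}
Jean-Marc Gambaudo and \'Elisabeth P\'ecou.
\newblock A topological invariant for volume preserving diffeomorphisms.
\newblock {\em Ergodic Theory Dynam. Systems}, 15(3):535--541, 1995.

\bibitem{KAHA95}
Anatole Katok and Boris Hasselblatt.
\newblock {\em Introduction to the modern theory of dynamical systems}.
\newblock Cambridge University Press, Cambridge, 1995.

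\bibitem{LERO08}
Fr\'ed\'eric Le~Roux.
\newblock A topological characterization of holomorphic parabolic germs in the
plane.
\newblock {\em Fund. Math.}, 198(1):77--94, 2008. arXiv:0709.1398.

\bibitem{NAIS82}
V.~A. Naishul.
\newblock Topological invariants of analytic and area-preserving mappings and
their application to analytic differential equations in $\mathbf{C}^2$ and
$\mathbf{C}P^2$.
\newblock {\em Trudy Moskov. Mat. Obshch.}, 44:235--245, 1982.

\bibitem{PERE97}
Ricardo P\'erez-Marco.
\newblock Fixed points and circle maps.
\newblock {\em Acta Math.}, 179(2):243--294, 1997.

\bibitem{PONC07}
Mario Ponce.
\newblock Local dynamics for fibred holomorphic transformations.
\newblock {\em Nonlinearity}, 20(12):2939--2955, 2007.

\bibitem{PONC09}
Mario Ponce.
\newblock Naishul's theorem for fibred holomorphic maps.
\newblock arXiv:0911.3860, 2009.

\end{thebibliography}

\end{document}
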